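# The monoid of product-one sequences determines the group, and so do its divisibility graph and its algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geroldinger and Oh proved that a torsion group $G$ is determined by its monoid $\mathcal B(G)$ of product-one sequences, and left the general case open. We prove this for all groups and describe all isomorphisms between these monoids. We also show that every group $G$ is already determined by the undirected divisibility graph of $\mathcal B(G)$, and by the monoid algebra $k[\mathcal B(G)]$ over any nonzero commutative ring $k$. The same proofs classify monoids of product-$K$ sequences without a torsion hypothesis.

## 1. Introduction

A *sequence* over a group $G$ is an element of the free commutative monoid with basis $G$. It is a *product-one sequence* if its terms can be ordered so that their product in $G$ is $1$. These sequences form a monoid $\mathcal B(G)$. More generally, for a normal subgroup $K$, the sequences having an ordering with product in $K$ form a monoid $\mathcal B_K(G)$. The Isomorphism Problem asks whether $\mathcal B(G)\cong\mathcal B(H)$ implies $G\cong H$.

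### Previous results

* For abelian groups the answer is yes, by the theory of class groups of Krull monoids [5, Corollary 2.5.7].
* Geroldinger and Oh [6, Theorem 1.1] proved that the answer is yes if one of the groups is torsion. If both commutator subgroups are torsion, they showed that the torsion subgroups are isomorphic [6, Corollary 1.2].
* Oh and Yazdonov [8] proved that, when the quotient $G/K$ is torsion, $\mathcal B_K(G)$ determines $G/K$ and $|K|$, with an exception for groups of order $2$. Their paper, from July 2026, records the Isomorphism Problem for arbitrary groups as open.

### New results

For $S,T$ in one of these monoids $B$, write $S\le T$ if $T=SU$ for some $U\in B$. This is the *divisibility order*. The *divisibility graph* of $B$ is the undirected graph on $B$ in which two distinct elements are adjacent if they are comparable.

**Theorem A.** *Let $G$ and $H$ be arbitrary groups, and let $k$ be a nonzero commutative ring. The following are equivalent.*

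1. *The groups $G$ and $H$ are isomorphic.*
2. *The monoids $\mathcal B(G)$ and $\mathcal B(H)$ are isomorphic.*
3. *They are isomorphic as sets ordered by divisibility.*
4. *Their divisibility graphs are isomorphic.*
5. *Their monoid algebras over $k$ are isomorphic as $k$-algebras.*

The isomorphism in (5) is not assumed to respect any grading or augmentation.

**Theorem B.** *Let $|G|\ge 3$. Every isomorphism $\mathcal B(G)\to\mathcal B(H)$ of monoids, of ordered sets, or of graphs is obtained by applying a unique isomorphism or anti-isomorphism $G\to H$ to each term. In particular, the three structures on $\mathcal B(G)$ have the same automorphism group. It is $\operatorname{Aut}(G)$ if $G$ is abelian, and $\operatorname{Aut}(G)\times C_2$ otherwise.*

**Theorem C.** *Let $K_i$ be a normal subgroup of an arbitrary group $G_i$, for $i=1,2$. For the monoids $\mathcal B_{K_1}(G_1)$ and $\mathcal B_{K_2}(G_2)$, each of the conditions (2)–(5) holds if and only if*
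$$\big(G_1/K_1\cong G_2/K_2\ \text{ and }\ |K_1|=|K_2|\big)\qquad\text{or}\qquad |G_1|=|G_2|=2 .$$

The implication (2)⇒(1) of Theorem A solves the Isomorphism Problem, and the implications from (3), (4) and (5) strengthen this solution. Over a field, two special cases of (5)⇒(1) follow from earlier work. For finite groups, one combines [6] with Gubeladze's theorem that a finitely generated submonoid of $\mathbb Z^r$ is determined by its algebra [7]. For abelian groups, one uses Chouinard's description of the class group of a Krull monoid algebra [2]. Neither argument applies to infinite non-abelian groups.

The proof in [6] uses torsion twice. It first obtains a bijection $G\to H$ from a divisor theory of the complete integral closure of $\mathcal B(G)$. It then shows that this bijection preserves or reverses products. We construct the bijection by different methods, in Sections 3 and 4. For the second step we use the following classical theorem, which is the only result we need beyond standard algebra.

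**Scott's theorem** [9]. *Let $\alpha\colon G\to H$ be a bijection between groups such that $\alpha(gh)\in\{\alpha(g)\alpha(h),\,\alpha(h)\alpha(g)\}$ for all $g,h\in G$. Then $\alpha$ is an isomorphism or an anti-isomorphism.*

## 2. Labellings

We treat $\mathcal B(G)$ and $\mathcal B_K(G)$ together, and we write sequences as monomials.

For a set $X$ of commuting variables, let $F(X)$ be the monoid of monomials and $M(X)$ the group of Laurent monomials. Write $v_x(S)$ for the exponent of $x$ in $S$. For $S\in F(X)$, let $|S|$ be its total degree and $\operatorname{supp}S$ the set of variables occurring in it.

A *labelling* is a surjective map $\lambda\colon X\to G$ onto a group. Let $B(\lambda)$ be the monoid of all monomials that can be written as $x_1\cdots x_n$, with $n\ge0$, so that $\lambda(x_1)\cdots\lambda(x_n)=1$. The identity map of $G$ gives $\mathcal B(G)$, and the projection $G\to G/K$ gives $\mathcal B_K(G)$.

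A product equal to $1$ remains equal to $1$ when its factors are rotated cyclically. Hence, for $x\in X$ and $C\in F(X)$,
$$xC\in B(\lambda)\iff C\text{ has an ordering whose labels have product }\lambda(x)^{-1}.\tag{2.1}$$

Call $\lambda$ *degenerate* if $|G|=2$ and the non-identity element has exactly one preimage.

An *equivalence* from $\lambda\colon X\to G$ to $\mu\colon Y\to H$ is a bijection $\varphi\colon X\to Y$ such that $\mu\varphi=\alpha\lambda$ for some isomorphism or anti-isomorphism $\alpha\colon G\to H$. It induces a monoid isomorphism $B(\lambda)\to B(\mu)$. Its existence implies $G\cong H$, because an anti-isomorphism composed with inversion is an isomorphism.

Theorems A–C will follow from the next result.

**Theorem 2.1.** *Let $\lambda\colon X\to G$ and $\mu\colon Y\to H$ be non-degenerate labellings.*

1. *Every order isomorphism $B(\lambda)\to B(\mu)$ is induced by a unique equivalence.*
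2. *If the divisibility graphs are isomorphic, then $\lambda$ and $\mu$ are equivalent. If $|X|\ge2$, every isomorphism between these graphs is an order isomorphism.*
3. *If $k[B(\lambda)]\cong k[B(\mu)]$ as algebras over a nonzero commutative ring $k$, then $\lambda$ and $\mu$ are equivalent.*

Until the end of Section 4, $\lambda$ and $\mu$ are non-degenerate. We put $B=B(\lambda)$ and $B'=B(\mu)$, and a prime symbol marks the other objects attached to $\mu$ as well. For $Z\subseteq X$ and $x\in X$, set
$$B_Z=B\cap F(Z),\qquad B^x=B_{X\setminus\{x\}}.$$
Let $A$ be the abelianization of $G$, and let $c\colon M(X)\to A$ be the surjective homomorphism induced by $\lambda$. Put
$$\Lambda=\ker c,\qquad \Lambda^x=\{m\in\Lambda: v_x(m)=0\}.$$

The following lemma adapts arguments of Fadinger and Zhong [4, Section 3].

**Lemma 2.2.**

* (a) *For each $x\in X$, the set $\lambda(X\setminus\{x\})$ generates $G$ as a monoid.*
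* (b) *For each $x\in X$ there is $U_x\in B$ with $v_x(U_x)=1$. For each $z\ne x$ there is $T\in B^x$ with $v_z(T)>0$.*
* (c) *If $S,T\in B$ and $\operatorname{supp}T\subseteq\operatorname{supp}S$, then $T\le S^n$ for all $n\ge|T|$.*
* (d) *The quotient group of $B$ is $\Lambda$, and that of $B^x$ is $\Lambda^x$.*

*Proof.* (a) Only $g=\lambda(x)$ needs attention, and only when $g\neq1$ and $x$ is its sole preimage. In that case $|G|\ge3$. Choose $a\notin\{1,g\}$. Then $g=a(a^{-1}g)$, and both factors differ from $g$.

(b) By (a), both $\lambda(x)^{-1}$ and $\lambda(z)^{-1}$ are products of labels of variables other than $x$. Apply (2.1).

(c) Write $T=x_1\cdots x_m$ with $\lambda(x_1)\cdots\lambda(x_m)=1$. By (2.1), each $S/x_i$ has an ordering with product $\lambda(x_i)^{-1}$. Concatenating these orderings for $i=m,\dots,1$ shows that $S^m/T\in B$.

(d) Let $Z$ be $X$ or $X\setminus\{x\}$, and let $N\subseteq M(Z)$ be the quotient group of $B_Z$. Clearly $N\subseteq\Lambda\cap M(Z)$.

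By (a), every $g\in G$ is the product of the labels of some word $w$ over $Z$. Put $f(g)=wN\in M(Z)/N$. This is well defined: if $w_1,w_2$ are words with product $g$, and $u$ is a word over $Z$ with product $g^{-1}$, then $w_1u,w_2u\in B_Z$.

The map $f$ is a homomorphism to an abelian group, so it induces $\bar f\colon A\to M(Z)/N$. For $z\in Z$ we have $\bar f(c(z))=zN$. Hence $\bar f(c(m))=mN$ for all $m\in M(Z)$, and therefore $\Lambda\cap M(Z)\subseteq N$. ∎

**Lemma 2.3.** *If a bijection $\varphi\colon X\to Y$, extended to monomials, satisfies $\varphi(B)=B'$, then it is an equivalence.*

*Proof.* We have $xz\in B$ if and only if $\lambda(z)=\lambda(x)^{-1}$. Thus $\lambda(x_1)=\lambda(x_2)$ if and only if $x_1z,x_2z\in B$ for some $z\in X$. The same holds for $\mu$. Hence there is a bijection $\alpha\colon G\to H$ with $\mu\varphi=\alpha\lambda$, and it satisfies $\alpha(g^{-1})=\alpha(g)^{-1}$.

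Given $g,h\in G$, a product of three variables with labels $g$, $h$, $(gh)^{-1}$ lies in $B$. Applying $\varphi$ and (2.1) gives $\alpha(gh)\in\{\alpha(g)\alpha(h),\alpha(h)\alpha(g)\}$. Scott's theorem finishes the proof. ∎

## 3. The divisibility order and the divisibility graph

### Proof of Theorem 2.1(1)

Let $\Phi\colon B\to B'$ be an order isomorphism. Steps 1–3 apply to every order isomorphism between such monoids, in particular to $\Phi^{-1}$.

**Step 1.** *Let $p$ be a prime. Then $W$ is the $p$-th power of an element of $B$ if and only if $\Phi(W)$ is the $p$-th power of an element of $B'$.*

We use the rotation argument familiar from McKay's proof of Cauchy's theorem. Let $n_p(W)$ be the number of chains $W_1\le\dots\le W_{p-1}\le W$ in $B$, with repetitions allowed. This number is finite and is preserved by $\Phi$.

Taking successive quotients identifies these chains with the tuples $(T_1,\dots,T_p)$ of elements of $B$ whose product is $W$. Under cyclic rotation, these tuples fall into orbits of size $1$ or $p$. The fixed tuples are those of the form $(T,\dots,T)$ with $T^p=W$, and there is at most one of them. So $W$ is a $p$-th power in $B$ exactly when $p\nmid n_p(W)$.

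**Step 2.** *For $S,T\in B$, we have $\operatorname{supp}T\subseteq\operatorname{supp}S$ if and only if $\operatorname{supp}\Phi(T)\subseteq\operatorname{supp}\Phi(S)$.*

Suppose $\operatorname{supp}T\subseteq\operatorname{supp}S$, and choose a prime $p\ge|T|$. By Step 1, $\Phi^{-1}(\Phi(S)^p)=W^p$ for some $W\in B$. Since $S\le W^p$, we have $\operatorname{supp}T\subseteq\operatorname{supp}W$. Lemma 2.2(c) gives $T\le W^p$. Hence $\Phi(T)\le\Phi(S)^p$, which gives the required inclusion. For the converse, use $\Phi^{-1}$.

**Step 3.** *There is a unique bijection $\varphi\colon X\to Y$ such that $\operatorname{supp}\Phi(S)=\varphi(\operatorname{supp}S)$ for all $S\in B$.*

Call a nonempty subset $D\subseteq B$ a *face* if it has the following two properties:

* any two elements of $D$ have a common upper bound in $D$;
* if $S\in D$, $T\in B$ and $\operatorname{supp}T\subseteq\operatorname{supp}S$, then $T\in D$.

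By Step 2, $\Phi$ induces an isomorphism between the sets of faces of $B$ and $B'$, ordered by inclusion.

Every $B_Z$ is a face. Conversely, let $D$ be a face and let $Z$ be the union of the supports of its elements. By the first property, every finite subset of $Z$ lies in the support of one element of $D$. By the second, $D=B_Z$.

In particular, each proper face lies in some $B^x$. By Lemma 2.2(b), the faces $B^x$ are proper and pairwise incomparable. So they are exactly the maximal proper faces. Thus there is a unique bijection $\varphi$ with $\Phi(B^x)=(B')^{\varphi(x)}$ for all $x$, which is the assertion.

**Step 4.** *For all $S,T\in B$, we have $\operatorname{supp}\big(\Phi(ST)/\Phi(S)\big)=\varphi(\operatorname{supp}T)$.*

Fix $S$. Since $\Phi$ maps the multiples of $S$ onto the multiples of $\Phi(S)$, the map
$$\Phi_S\colon B\to B',\qquad \Phi_S(T)=\Phi(ST)/\Phi(S),$$
is an order isomorphism. Let $\varphi_S$ be the bijection attached to it by Step 3. We must show that $\varphi_S=\varphi$.

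Otherwise there are $x\neq z$ with $\varphi_S(x)=\varphi(z)=:y$. Choose $T\in B^x$ with $v_z(T)>0$, and let $p$ be any prime. By Steps 1 and 3, $\Phi(T^p)$ is a $p$-th power in which $y$ occurs. Hence $v_y(\Phi(T^p))\ge p$. On the other hand,
$$\Phi(T^p)\le\Phi(ST^p)=\Phi(S)\,\Phi_S(T^p),$$
and $y$ does not occur in $\Phi_S(T^p)$, because $x$ does not occur in $T^p$. Therefore $v_y(\Phi(S))\ge p$ for every prime $p$, which is impossible.

**Step 5.** *For all $x\in X$ and $S\in B$, we have $v_{\varphi(x)}(\Phi(S))=v_x(S)$.*

Fix $x$ and put $w(S)=v_{\varphi(x)}(\Phi(S))$. By Step 4,
$$w(ST)=w(S)\ \text{ if }T\in B^x,\qquad w(ST)>w(S)\ \text{ if }T\in B\setminus B^x.$$
If $v_x(S_1)=v_x(S_2)$, then $S_1/S_2\in\Lambda^x$. By Lemma 2.2(d), $S_1T_1=S_2T_2$ for some $T_1,T_2\in B^x$, and so $w(S_1)=w(S_2)$.

It follows that $w(S)=f(v_x(S))$, where $f\colon\mathbb N_0\to\mathbb N_0$ is given by $f(n)=w(U_x^n)$. The function $f$ is strictly increasing. It is also surjective, because $\Phi$ is surjective and, by Lemma 2.2(b), $v_{\varphi(x)}$ takes every value in $\mathbb N_0$ on $B'$. Hence $f$ is the identity.

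Step 5 says that $\Phi$ is induced by $\varphi$. By Lemma 2.3, $\varphi$ is an equivalence, and by Step 3 it is unique. ∎

### Proof of Theorem 2.1(2)

If $|X|=1$, then $G$ is trivial and the divisibility graph is complete. If $|X|\ge2$, the graph is not complete, by Lemma 2.2(b). So if the graphs are isomorphic, either $|X|=|Y|=1$ and the labellings are equivalent, or $|X|,|Y|\ge2$.

Assume the latter. Let $N[S]$ consist of $S$ and its neighbours, and suppose that $S<T$.

Every element of $N[T]\setminus N[S]$ divides $T$, so this set is finite. In contrast, $N[S]\setminus N[T]$ is infinite. To see this, choose $x\in\operatorname{supp}(T/S)$ and, by Lemma 2.2(b), an element $C\in B^x\setminus\{1\}$. The elements $SC^n$ lie in $N[S]$. None of them is a multiple of $T$, since $v_x(SC^n)<v_x(T)$, and only finitely many of them divide $T$.

Consequently, for adjacent vertices $S$ and $T$,
$$S<T\iff N[T]\setminus N[S]\text{ is finite}.$$
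The same holds in $B'$. Every graph isomorphism is therefore an order isomorphism, and part (1) applies. ∎

## 4. The monoid algebra

We now prove Theorem 2.1(3). Every nonzero commutative ring has a homomorphism to an algebraically closed field. After extending scalars, we may therefore assume that **$k$ is an algebraically closed field**, of any characteristic. Put
$$R=k[B]\subseteq P=k[X],\qquad R'=k[B']\subseteq P'=k[Y],$$
and let $\theta\colon R\to R'$ be a $k$-algebra isomorphism. We first extend $\theta$ to the polynomial rings, then replace it by a linear substitution, and finally recover the labels.

### 4.1. Extension to the polynomial rings

The next proposition is modelled on the lifting of automorphisms to Cox rings [1, 3]. Our rings need be neither normal nor Noetherian, so we give a direct proof.

**Proposition 4.1.** *The map $\theta$ extends to a $k$-algebra isomorphism $\psi\colon P\to P'$.*

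*Proof.* Let $Q$ be the fraction field of $R$. Let $\Pi$ be the set of nonzero prime ideals $\mathfrak p$ of $R$ for which $R_{\mathfrak p}$ is a discrete valuation ring, and let $v_{\mathfrak p}\colon Q^\times\to\mathbb Z$ be the normalized valuation.

*The set $\Pi$.* By Lemma 2.2(d), inverting the elements of $B$ in $R$ gives $L=k[\Lambda]$. The group $\Lambda$ is free abelian, being a subgroup of $M(X)$. So $L$ is a Laurent polynomial ring and is factorial. The members of $\Pi$ disjoint from $B$ are therefore exactly the ideals $qL\cap R$, where $q$ runs through the prime elements of $L$ up to associates. Their valuations are the $q$-adic ones, and these vanish on $\Lambda$.

For $x\in X$, put $\mathfrak p_x=xP\cap R$. This prime ideal is spanned by $B\setminus B^x$. By Lemma 2.2(b), the ideals $\mathfrak p_x$ are nonzero and distinct. By Lemma 2.2(d), inverting the elements of $B^x$ in $R$ gives the polynomial ring $k[\Lambda^x][U_x]$, in which $\mathfrak p_x$ generates the ideal $(U_x)$. Hence $\mathfrak p_x\in\Pi$, and its valuation is the restriction to $Q$ of the $x$-adic valuation $v_x$ of $\operatorname{Frac}P$.

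There are no other members of $\Pi$. Indeed, suppose $\mathfrak p\in\Pi$ contains some $S\in B$. If $\mathfrak p$ contained no $\mathfrak p_x$, we could choose, for each $x\in\operatorname{supp}S$, a monomial $T_x\in B\setminus\mathfrak p$ in which $x$ occurs. By Lemma 2.2(c), $S$ would divide a power of $\prod_x T_x$ in $B$, a contradiction. So $\mathfrak p\supseteq\mathfrak p_x$ for some $x$, and equality holds because $\mathfrak p$ has height one.

*Divisors.* Consider the subgroup $E=Q^\times M(X)$ of $(\operatorname{Frac}P)^\times$. If a Laurent monomial $m$ satisfies $mf_1=f_2$ with $f_1,f_2\in R\setminus\{0\}$, then comparing monomials shows that $m\in\Lambda$. Thus $Q^\times\cap M(X)=\Lambda$, and $E/Q^\times\cong A$. For $a\in A$, let $E_a$ be the corresponding coset, and let $P_a$ be the span of the monomials $S\in F(X)$ with $c(S)=a$. Then $P=\bigoplus_{a\in A}P_a$.

We extend each $v_{\mathfrak p}$ to a homomorphism $E\to\mathbb Z$. For $\mathfrak p=\mathfrak p_x$, use $v_x$. For $\mathfrak p=qL\cap R$, set $v_{\mathfrak p}(fm)=v_{\mathfrak p}(f)$ for $f\in Q^\times$ and $m\in M(X)$. This is well defined because $v_{\mathfrak p}$ vanishes on $\Lambda$. We obtain a homomorphism to the free abelian group on $\Pi$,
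$$\operatorname{div}\colon E\to\mathbb Z^{(\Pi)},\qquad \operatorname{div}e=\sum_{\mathfrak p\in\Pi}v_{\mathfrak p}(e)[\mathfrak p].$$
It is surjective: we have $\operatorname{div}x=[\mathfrak p_x]$, and $\operatorname{div}q$ equals $[qL\cap R]$ plus an integer combination of the $[\mathfrak p_x]$.

Let $e=fm\in E_a$. The valuations at the ideals $qL\cap R$ are all nonnegative on $e$ exactly when $f\in L$, that is, when $e$ is a linear combination of Laurent monomials in $c^{-1}(a)$. Such a combination is a polynomial exactly when $v_x(e)\ge0$ for all $x$. Hence
$$P_a\setminus\{0\}=\{e\in E_a:\operatorname{div}e\ge0\}.\tag{4.1}$$
In particular, $\operatorname{div}e=0$ if and only if $e$ is a unit of $P$. We therefore have an exact sequence
$$1\to k^\times\to E\xrightarrow{\ \operatorname{div}\ }\mathbb Z^{(\Pi)}\to0.\tag{4.2}$$

*The extension.* Extend $\theta$ to $Q\to Q'$. The definition of $\Pi$ depends only on the ring $R$. So $\theta$ induces a bijection $\Pi\to\Pi'$, and hence an order-preserving isomorphism $\theta_*\colon\mathbb Z^{(\Pi)}\to\mathbb Z^{(\Pi')}$, with
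$$\operatorname{div}'\theta(f)=\theta_*\operatorname{div}f\qquad(f\in Q^\times).$$

Since $\mathbb Z^{(\Pi')}$ is free, $\operatorname{div}'$ has a homomorphic section $s$. Put $\psi_0=s\circ\theta_*\circ\operatorname{div}\colon E\to E'$. By (4.2) for $\mu$, the map $f\mapsto\theta(f)/\psi_0(f)$ is a homomorphism $Q^\times\to k^\times$. As $k^\times$ is divisible, it extends to a homomorphism $\chi\colon E\to k^\times$. Define $\psi(e)=\chi(e)\psi_0(e)$. Then
$$\psi|_{Q^\times}=\theta,\qquad \operatorname{div}'\circ\,\psi=\theta_*\circ\operatorname{div}.$$

Since $\psi$ is the identity on $k^\times$, the sequences (4.2) show that $\psi\colon E\to E'$ is an isomorphism. It maps $Q^\times$ onto $(Q')^\times$, so it induces an isomorphism $\beta\colon A\to A'$. Set $\psi(0)=0$. By (4.1), $\psi$ maps $P_a$ bijectively onto $P'_{\beta(a)}$.

This bijection is $k$-linear: for a fixed nonzero $e\in P_a$, we have $\psi(f)=\psi(e)\,\theta(f/e)$ for all $f\in P_a$. The direct sum of these bijections is multiplicative, because $\psi$ is multiplicative on $E$. It is thus a $k$-algebra isomorphism $P\to P'$. It extends $\theta$, since $R$ lies in the component of the identity of $A$. ∎

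### 4.2. Derivations

Let $\mathcal D$ be the set of $k$-derivations $D$ of $P$ with $D(R)\subseteq R$. Put $X_1=\lambda^{-1}(1)$ and $\partial_x=\partial/\partial x$. A monomial in $B$ stays in $B$ when one factor is replaced by a variable with the same label, or when a factor with label $1$ is deleted. Hence
$$z\partial_x\in\mathcal D\ \text{ if }\lambda(z)=\lambda(x),\qquad \partial_x\in\mathcal D\ \text{ if }x\in X_1.\tag{4.3}$$

**Lemma 4.2.** *Let $D\in\mathcal D$ and $x\in X$. Let $N$ be a monomial that occurs in $D(x)$ and does not involve $x$.*

* (a) *If $N$ is a variable $z$, then $\lambda(z)=\lambda(x)$.*
* (b) *If $N\in F(X_1)$, then $\lambda(x)=1$.*

*Proof.* Put $g=\lambda(x)$. Put $h=\lambda(z)$ in case (a) and $h=1$ in case (b). We must show that $h=g$.

Let $C$ be a monomial not involving $x$ such that $xC\in B$. The monomial $CN$ occurs in $D(xC)=C\,D(x)+x\,D(C)\in R$, since it occurs in the first summand and not in the second. Hence $CN\in B$. By (2.1) in case (a), and by deleting the factors of $N$ in case (b), we conclude that
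$$C\text{ has an ordering whose labels have product }h^{-1}.\tag{4.4}$$

If $g=1$, take $C=1$. If some variable $u\ne x$ has label $g^{-1}$, take $C=u$. In both cases (4.4) gives $h=g$.

In the remaining case, $g$ has order $2$ and $x$ is its only preimage, so $|G|\ge3$. For any $a\notin\{1,g\}$, we may take for $C$ a product of two variables with labels $a$ and $a^{-1}g$. Then (4.4) gives
$$h^{-1}\in\{g,\ a^{-1}ga\}.$$
In particular $h\ne1$. If $h\ne g$, we may take $a=h$. Both alternatives then give $h=g^{-1}=g$, a contradiction. ∎

**Lemma 4.3.** *The ideal $I$ of $P$ generated by $X\setminus X_1$ is the largest prime ideal of $P$ that is stable under $\mathcal D$.*

*Proof.* The ideal $I$ is prime. By Lemma 4.2(b), $D(x)\in I$ for all $D\in\mathcal D$ and $x\notin X_1$. So $I$ is stable.

Let $J$ be any stable prime ideal, and put $Z=X\setminus J$. Suppose that $J\cap k[Z]$ contains a nonzero polynomial, and choose one, $f$, of least degree. It is not constant. For $z\in Z$, (4.3) gives $z\partial_zf\in J$. Hence $\partial_zf\in J$, and $\partial_zf=0$ by minimality. So $k$ has characteristic $p>0$ and, as $k$ is perfect, $f=f_1^p$ with $f_1\in k[Z]$. But then $f_1\in J$, contradicting minimality.

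Thus $J\cap k[Z]=0$, and $J$ is generated by $X\cap J$. No $x\in X_1$ lies in $J$, because $\partial_x\in\mathcal D$ and $\partial_x x=1$. Therefore $J\subseteq I$. ∎

### 4.3. Proof of Theorem 2.1(3)

Let $\psi$ be as in Proposition 4.1. Since $\psi(R)=R'$, we have $\psi\mathcal D\psi^{-1}=\mathcal D'$. Lemma 4.3 gives $\psi(I)=I'$.

*Moving the origin.* Let $\mathfrak m=(X)$ and $\mathfrak m'=(Y)$. The ideal $\psi(\mathfrak m)$ is the kernel of a $k$-algebra homomorphism $P'\to k$. So it is generated by elements $y-t_y$, for $y\in Y$, with $t_y\in k$. It contains $I'$, so $t_y=0$ unless $\mu(y)=1$.

Let $\tau$ be the automorphism $y\mapsto y+t_y$ of $P'$. Both $\tau$ and $\tau^{-1}$ preserve $R'$, because deleting factors with label $1$ preserves $B'$. Replacing $\psi$ by $\tau\psi$, we may assume that
$$\psi(R)=R',\qquad\psi(\mathfrak m)=\mathfrak m'.$$

*Linearization.* The isomorphism $\psi$ now induces an isomorphism of the associated graded rings with respect to $\mathfrak m$ and $\mathfrak m'$. This is a $k$-algebra isomorphism $\ell\colon P\to P'$ preserving total degree. For $f$ homogeneous of degree $n$, the polynomial $\ell(f)$ is the degree-$n$ component of $\psi(f)$. Since $R$ and $R'$ are spanned by monomials, $\ell(R)\subseteq R'$. The same argument for $\psi^{-1}$ gives $\ell(R)=R'$.

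*Recovering the labels.* Let $V$ be the span of $X$, and let $V_g$ be the span of $\lambda^{-1}(g)$. Then $V=\bigoplus_{g\in G}V_g$. Put
$$\mathfrak g=\{D\in\mathcal D: D(V)\subseteq V\}.$$
By Lemma 4.2(a), each $V_g$ is stable under $\mathfrak g$. Conversely, suppose a $\mathfrak g$-stable subspace of $V$ contains a vector in which $x$ occurs. Applying the derivations $z\partial_x$ of (4.3) shows that it contains $V_{\lambda(x)}$. So the spaces $V_g$ are exactly the minimal nonzero $\mathfrak g$-stable subspaces of $V$.

We have $\ell(V)=V'$ and $\ell\mathfrak g\ell^{-1}=\mathfrak g'$. Hence there is a bijection $\alpha\colon G\to H$ with $\ell(V_g)=V'_{\alpha(g)}$. Comparing dimensions, we can choose a bijection $\varphi\colon X\to Y$ with $\mu\varphi=\alpha\lambda$. Membership in $B$ or $B'$ depends only on the labels, so
$$
\begin{aligned}
x_1\cdots x_n\in B
&\iff V_{\lambda(x_1)}\cdots V_{\lambda(x_n)}\subseteq R\\
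&\iff V'_{\alpha\lambda(x_1)}\cdots V'_{\alpha\lambda(x_n)}\subseteq R'\\
&\iff\varphi(x_1)\cdots\varphi(x_n)\in B'.
\end{aligned}
$$
By Lemma 2.3, $\varphi$ is an equivalence. ∎

## 5. Proofs of the main theorems

**Proof of Theorem C.** Suppose that $G_1/K_1\cong G_2/K_2$ and $|K_1|=|K_2|$. Then the labellings $G_i\to G_i/K_i$ are equivalent, so the monoids are isomorphic. If $|G_1|=|G_2|=2$, both monoids are free commutative of rank $2$. In either case (2)–(5) all hold.

Conversely, assume one of (2)–(5), and note that (2) implies (3). The labelling $G_i\to G_i/K_i$ is degenerate only when $|G_i|=2$ and $K_i=\{1\}$. In that case replace $K_i$ by $G_i$, which does not change the isomorphism type of the monoid. By Theorem 2.1, the resulting labellings are equivalent. In particular, $|G_1|=|G_2|$.

If this cardinal is $2$, we are done. Otherwise no replacement was made. The equivalence then gives $G_1/K_1\cong G_2/K_2$, and it maps the fibre $K_1$ bijectively onto the fibre $K_2$. ∎

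**Proof of Theorem A.** Apply Theorem C with $K_1$ and $K_2$ trivial, and note that all groups of order $2$ are isomorphic. ∎

**Proof of Theorem B.** By Theorem A, $|H|=|G|\ge3$, so both identity labellings are non-degenerate. The first assertion is therefore Theorem 2.1(1) and (2).

Thus each of the three automorphism groups is the group of all automorphisms and anti-automorphisms of $G$. If $G$ is abelian, this is $\operatorname{Aut}(G)$. Otherwise, inversion is an anti-automorphism of order $2$ that is not an automorphism. It commutes with all automorphisms, and every anti-automorphism is its composite with an automorphism. So the group is $\operatorname{Aut}(G)\times C_2$. ∎

The hypothesis $|G|\ge 3$ in Theorem B cannot be dropped. For $G=C_2$, interchanging the two free generators of $\mathcal B(G)$ is an automorphism that does not come from $G$. For trivial $G$, the divisibility graph is an infinite complete graph.

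Finally, the algebra still determines the group after any set of variables is adjoined.

**Corollary 5.1.** *Let $G$ and $H$ be groups of order different from $2$, let $k$ be a nonzero commutative ring, and let $T_1,T_2$ be sets of indeterminates. If $k[\mathcal B(G)][T_1]\cong k[\mathcal B(H)][T_2]$ as $k$-algebras, then $G\cong H$ and $|T_1|=|T_2|$.*

*Proof.* Extend the identity labellings to $G\sqcup T_1$ and $H\sqcup T_2$ by giving each new variable the label $1$. These labellings are non-degenerate, and their monoid algebras are the two given algebras. Apply Theorem 2.1(3) and compare the fibres over $1$. ∎
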